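\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ab}{\overline{\cal A}}
\newcommand{\As}{\overline{\cal A}_{\rm sym}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\md}{{\rm d}}
\newcommand{\Pexp}{{\cal P}\exp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\statement}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\LARGE The Support of Symmetric States\\[0.3em] in Quantum Geometry}\\
\vspace{1.5em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  The support of spherically symmetric states in loop quantum gravity
  is determined, with all analytic edges taken into account. Besides
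  the radial connection and the Higgs field, it contains a free
  connection and a bounded measurable field for each angular speed
  profile of an edge. This leads to sharp inequalities between
  holonomies and to a unique invariant measure, whose Hilbert space
  carries all holonomies of the full theory. The area spectrum and
  inhomogeneous cosmological models are discussed.
\end{abstract}

\section{Introduction}

Loop quantum gravity describes a connection on a principal fiber
bundle $P(\Sigma,G)$ by its holonomies along piecewise analytic paths.
All assignments of holonomies which respect composition and inversion
form the space $\Ab$ of generalized connections, which is compact in
the topology of pointwise convergence. States are functions or
distributions on it. If a group $S$ acts on $P$, Bojowald and Kastrup
\cite{BK1,BK2} proposed to call a distribution symmetric if it is
concentrated on invariant connections. Since a support is a closed
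set, we use this notion in the following form:

\statement{Definition}{The symmetric sector $\As$ is the closure in
  $\Ab$ of the smooth invariant connections. A symmetric state is a
  distribution whose support lies in $\As$.}

Our main case is $\Sigma=B\times S^2$, where $B$ is an open interval
and $S=SU(2)$ acts by rotations. The group $G$ may be any compact
connected Lie group, with an invariant inner product on its Lie
algebra $\mathfrak{g}$ and the corresponding distance $d$. Put
$\tau_j=-\frac{i}{2}\sigma_j$ and $s^{-1}\md s=\omega^j\tau_j$ for
$s\in S$. An element $s$ determines the point $z=s\tau_3s^{-1}$ of
$S^2$ and the unit tangent vector $-s\tau_2s^{-1}$ at $z$. By
\cite{Harnad,Brodbeck}, a symmetric bundle has the form
$B\times(S\times_\lambda G)$ with a homomorphism
$\lambda:\exp(\R\tau_3)\to G$. Each pair $(x,s)$ thus gives a point
$(x,[s,1])$ of $P$, which we call a frame. In these frames the smooth
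invariant connections are exactly
\begin{equation}\label{ansatz}
 A=a(x)\,\md x+\Phi(x)\,\omega^1+[\Lambda,\Phi(x)]\,\omega^2
   +\Lambda\,\omega^3\,,\qquad \Lambda=\md\lambda(\tau_3)\,,
\end{equation}
where the radial connection $a$ takes values in $\ker\ad_\Lambda$ and
the Higgs field $\Phi$ in $\pp=\ker(\ad_\Lambda^2+1)$. For gravity,
$G=SU(2)$, $\Lambda=\tau_3$ and $|\tau_j|=1$, and $\pp$ is spanned by
$\tau_1$ and $\tau_2$.

In \cite{BK1,BK2} symmetric states were represented by spin networks
with Higgs vertices in $B$. This relies on extending the map
$(a,\Phi)\mapsto A$ continuously to generalized fields on $B$,
although it was noticed that a generic holonomy does not become a
cylindrical function there. The model was worked out in \cite{Boj}
for graphs consisting of radial edges and arcs of great circles, and
other reductions also use special graphs \cite{BLS,LRR}. In isotropic
cosmology the continuous extension is known not to exist \cite{BF}.
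There Fleischhack \cite{Fleischhack} computed
$\As=\R\sqcup\R_{\rm Bohr}$, from which the standard Hilbert space was
recovered \cite{Engle,HanuschMeas}. In that case the invariant
connections depend on a single number. For spherical symmetry they
depend on free functions, and Hanusch \cite{Hanusch} remarked that the
computation seems impossible. He studied instead the invariant
elements of $\Ab$, which in general form a larger space
\cite{Hanusch,HanuschThesis}.

Here we carry out this computation (Theorem 1). Edges which are
neither radial nor tangent to a sphere of symmetry carry degrees of
freedom that the reduced model does not have. Their holonomies are
independent if their angular speeds differ as functions of the radius.
If the speeds agree, the holonomies are tied together by a bounded
field, however large the connection is. We then classify the measures
invariant under symmetric fluxes (Theorem 2) and obtain an embedding
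of the reduced model which is defined on all graphs. All results are
kinematical. They are completely explicit for gravity; for other $G$
one factor is given only as a compactification of the
finite-dimensional space $\pp$.

\section{Spherical Symmetry}

\subsection{Holonomies}

An edge is an embedded analytic arc $t\mapsto(x(t),z(t))$. We call it
{\em radial\/} if $z$ is constant and {\em orbital\/} if $x$ is
constant. Otherwise $\dot x$ and $\dot z$ have finitely many zeros.
Cutting at these and reversing pieces where necessary, we obtain edges
with $\dot x>0$ and $\dot z\neq0$ in their interior, which we call
{\em oblique}. Holonomies along these three kinds of edges determine a
generalized connection and generate the topology of $\Ab$.

Along a radial edge we use a constant $s$. Along the others we let $s$
be a continuous lift of the unit tangent vector of $z(t)$, so that
$\omega^2=0$. This lift is analytic up to the endpoints, because
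$\dot z$ is there a power of $t-t_0$ times a non-vanishing analytic
function. For an oblique edge over $[x_-,x_+]$ we write
$\omega^1=v(x)\,\md x$ and $\omega^3=k(x)\,\md x$. Then
$v=|\md z/\md x|$ is the angular speed and $k/v$ the geodesic
curvature of $z$. Both $v$ and $k$ are analytic and integrable on
$(x_-,x_+)$. The holonomy in these frames is $h_e=h(x_+)$, where
\begin{equation}\label{ode}
 h'=-(a+v\Phi+k\Lambda)\,h\,,\qquad h(x_-)=1\,.
\end{equation}
For a radial edge the same equation holds with $v=k=0$.

A {\em profile\/} is a positive analytic function $v$ on an open
interval $I_v\subset B$ which has no positive analytic extension to a
larger subinterval of $B$. The speed of an oblique edge extends to
exactly one profile, and different profiles agree only at isolated
points. Let $\bar I_v$ be $I_v$ together with those of its endpoints
which are reached by an oblique edge of profile $v$. The function $v$
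is integrable on compact subsets of $\bar I_v$. Solving
$s^{-1}s'=v\tau_1+k\tau_3$ shows that every analytic $k$ on a compact
subinterval of $I_v$ belongs to some edge of profile $v$.

Let $Z\subset G$ be the compact connected group with Lie algebra
$\ker\ad_\Lambda$. Let $\nn$ be the Lie algebra generated by $\pp$,
and $N$ its connected group, which is compact by Lemma 2 below. We fix
base points $x_*\in B$ and $x_v\in I_v$ and define $u:B\to Z$ and
$\Psi:B\to\pp$ by
\[
 u'=-au\,,\qquad u(x_*)=1\,,\qquad \Psi=\Ad_{u^{-1}}\Phi\,.
\]
Apart from the normalization, $u$ and $\Psi$ are arbitrary smooth
functions, and they determine $a$ and $\Phi$. For each profile we
define $g_v:\bar I_v\to N$ and $m_v$ by
\begin{equation}\label{data}
 g_v'=-v\Psi g_v\,,\qquad g_v(x_v)=1\,,\qquad
 m_v=\Ad_{g_v^{-1}}\Lambda\,,
\end{equation}
and we abbreviate $f_v=ug_v$. Substituting $h=f_v\,q\,f_v(x_-)^{-1}$
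turns (\ref{ode}) into $q'=-km_vq$. An orbital edge at radius $x$,
with length $L$ and geodesic curvature $\kappa(l)$ on the unit sphere,
is treated in the same way, using
\begin{equation}\label{orbdata}
 b_x(l)=\exp(-l\Phi(x))\,,\qquad
 \tilde m_x(l)=\Ad_{b_x(l)^{-1}}\Lambda\,,\qquad l\geq0\,.
\end{equation}
The result is
\begin{align}
 h_e&=u(x_+)\,u(x_-)^{-1} &&\mbox{(radial)},\label{rad}\\
 h_e&=f_v(x_+)\;\Pexp\Bigl(-\int_{x_-}^{x_+}k\,m_v\,\md x\Bigr)\,
      f_v(x_-)^{-1} &&\mbox{(oblique)},\label{obl}\\
 h_e&=b_x(L)\;\Pexp\Bigl(-\int_0^L\kappa\,\tilde m_x\,\md l\Bigr)
      &&\mbox{(orbital)}.\label{orb}
\end{align}
The last formula also holds for immersed orbital curves, which are
products of edges, so that $L$ is unrestricted.

\subsection{Support}

The fields $m_v$ and $\tilde m_x$ take values in the orbit
${\cal O}=\Ad_N\Lambda$. Let $C$ be the convex hull of ${\cal O}$. For
an interval $I$ let ${\cal M}(I)$ be the set of measurable functions
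$I\to C$ modulo null sets, with the weak$^*$ topology of $L^\infty$.
It is compact and metrizable.

We need two lemmas whose ideas come from control theory. The first is
the usual relaxation argument \cite{AS}; convex hulls of adjoint
orbits arise in the same way for spin systems with fast controls
\cite{KBG}. The second is a version of the simultaneous control of
spins which feel a field with different strengths \cite{LK}.

\statement{Lemma 1}{Step functions with values in ${\cal O}$ are dense
  in ${\cal M}(I)$. If $k$ is integrable on a bounded subinterval $J$,
  then $\Pexp(-\int_Jkm)$ is continuous in $m\in{\cal M}(I)$.}

\pf Since $C$ is bounded, it suffices to approximate $m$ on compact
intervals. Its averages over fine partitions lie in $C$ and converge
to $m$ in $L^1$. Each average is a finite convex combination of points
of ${\cal O}$. A step function which cycles rapidly through these
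points, in the proportions of the combination, is weakly close to that
average.

For the second claim, regard $G$ as a matrix group and let $m_n\to m$.
The solutions of $q_n=1-\int km_nq_n$ are equicontinuous. If a
subsequence converges uniformly to $q$, then
$\int km_nq_n=\int km_n(q_n-q)+\int km_nq\to\int kmq$. Hence $q$ is
the unique solution of $q=1-\int kmq$. \epf

\statement{Lemma 2}{The algebra $\nn$ is semisimple. Let
  $v_1,\ldots,v_n$ be different profiles defined on an open interval
  $J$, and let $\Psi:J\to\pp$ run through the smooth functions of
  compact support. Then the $n$-tuples
  $\bigl(\Pexp(-\int_Jv_i\Psi)\bigr)_i$ are dense in $N^n$.}

\pf As a subalgebra of $\mathfrak{g}$, the algebra $\nn$ is the sum of
its center and of simple ideals. The derivation $\ad_\Lambda$
preserves $\nn$ and therefore each summand. So $\pp$ is the direct sum
of its intersections with the summands, and each intersection
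generates its summand. If $Y\in\pp$ is central in $\nn$, then
\[
 0=\langle\Lambda,[Y,[\Lambda,Y]]\rangle=|[\Lambda,Y]|^2=|Y|^2\,.
\]
Thus the center vanishes.

Choose $y\in J$ such that the positive numbers $c_i=v_i(y)$ are
pairwise different. We claim that the algebra $\mathfrak{h}$ generated
by the elements $(c_1Y,\ldots,c_nY)$, $Y\in\pp$, is $\nn^n$. By the
splitting of $\pp$ we may assume that $\nn$ is simple. The case $n=1$
is clear, and by induction $\mathfrak{h}$ projects onto $\nn^{n-1}$ as
well as onto the last factor. Its intersection with the last factor is
then an ideal of $\nn$. If this ideal is $\nn$, we are done. If it is
zero, $\mathfrak{h}$ is the graph of a surjective homomorphism
$\nn^{n-1}\to\nn$. Such a map is the projection to one factor $i$
followed by an automorphism. This automorphism sends $c_iY$ to $c_nY$
and preserves the Killing form, which contradicts $c_i\neq c_n$.

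It follows that finite products of the tuples $(\exp(-c_iY))_i$ are
dense in $N^n$: their closure is a closed subgroup whose Lie algebra
contains $\mathfrak{h}$. Given such a product, let $\Psi_0$ consist of
successive disjoint bumps of unit integral in $(0,1)$, multiplied by
the elements $Y$ occurring in the product. Put
$\Psi(x)=\epsilon^{-1}\Psi_0((x-y)/\epsilon)$. In the variable
$t=(x-y)/\epsilon$ the coefficient of the transport equation is
$v_i(y+\epsilon t)\Psi_0(t)$, which tends uniformly to $c_i\Psi_0(t)$.
So the transports converge to the given product. \epf

Let $\pb$ be the closure of $\pp$ in the compact space
$N^{[0,\infty)}\times{\cal M}([0,\infty))$, into which it is mapped by
(\ref{orbdata}). We write $Z^B_*$ and $N_*^{\bar I_v}$ for the compact
groups of {\em all\/} maps $B\to Z$ and $\bar I_v\to N$ which equal
$1$ at the base point. The data $u$, $(b_x,\tilde m_x)$ and
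$(g_v,m_v)$ of a smooth invariant connection then form a point of
\begin{equation}\label{X}
 {\cal X}=Z^B_*\times\prod_{x\in B}\pb\times
   \prod_{{\rm profiles}\ v}\Bigl(N_*^{\bar I_v}\times{\cal M}(I_v)\Bigr)\,.
\end{equation}
In the closure no relation between these data survives, not even the
last one in (\ref{data}):

\statement{Theorem 1}{Formulas (\ref{rad})--(\ref{orb}) define a
  homeomorphism from ${\cal X}$ onto $\As$. In particular, the
  symmetric states which are continuous in the supremum norm are the
  complex Radon measures on ${\cal X}$.}

\pf By Lemma 1 the formulas define a continuous map from the compact
space ${\cal X}$ to a product of copies of $G$, one for each radial,
oblique or orbital edge. This product contains $\Ab$ as a closed
subset. It suffices to show that the map is injective and that the
data of smooth connections are dense in ${\cal X}$.

{\em Injectivity.} Radial edges give $u$. Oblique edges with $k=0$
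give $g_v$ on $I_v$. Those with $k=1$ then give
$\Pexp(-\int_{x_-}^{x}m_v)$ as a function of $x$, and hence $m_v$
almost everywhere. At an endpoint of $\bar I_v$, the value of $g_v$
now follows from any edge reaching it. In the same way, orbital curves
with $\kappa=0$ and $\kappa=1$ give $b_x$ and $\tilde m_x$.

{\em Density.} Fix a point of ${\cal X}$, whose components we mark
with a superscript $0$, and a basic open neighborhood of it. The
neighborhood involves finitely many profiles $v_1,\ldots,v_n$. It
restricts $u$, the $g_{v_i}$ and the Higgs data on a finite set
$D\subset B$, and it restricts finitely many integrals of each
$m_{v_i}$ against test functions. As $C$ is bounded, we may take these
to have compact support in $I_{v_i}$. Let $K_i$ be the smallest
interval containing $D\cap\bar I_{v_i}$. After enlarging $D$, it
contains $x_*$ and all $x_{v_i}$, and $K_i$ contains the supports of
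the test functions for $m_{v_i}$.

By Lemma 1 there are points $x_0<\cdots<x_r$, among them all of $D$,
and elements $\zeta_{ij}\in N$ such that the step function with values
$\Ad_{\zeta_{ij}^{-1}}\Lambda$ on $J_j=(x_{j-1},x_j)\subset K_i$
satisfies the conditions on $m_{v_i}$. Note that each $J_j$ is either
contained in $K_i$ or disjoint from it. In $J_j$ we take two disjoint
open intervals of length less than $\delta$, one adjacent to each end.
By Lemma 2 we can choose $\Psi$, with compact support in these two
intervals, such that the transports across them are within $\delta$ of
\[
 \zeta_{ij}\,g^0_{v_i}(x_{j-1})^{-1}\qquad\mbox{and}\qquad
 g^0_{v_i}(x_j)\,\zeta_{ij}^{-1}\,,
\]
respectively, simultaneously for all $i$ with $J_j\subset K_i$. We do
this for every $j$ and put $\Psi=0$ elsewhere. Since $d$ is
bi-invariant, the errors at most add up. Starting from
$g_{v_i}(x_{v_i})=1$ we find that $g_{v_i}(x_j)$ is within $2r\delta$
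of $g^0_{v_i}(x_j)$ for $x_j\in K_i$. On the middle part of
$J_j\subset K_i$, the function $g_{v_i}$ is constant and within
$2r\delta$ of $\zeta_{ij}$. The remaining parts have total length at
most $2r\delta$. For small $\delta$ all conditions on $g_{v_i}$ and
$m_{v_i}$ therefore hold.

As $Z$ is connected, there is a smooth $u$ which agrees with $u^0$ on
$D$. For $x\in D$ pick $\Phi_x\in\pp$ satisfying the condition on the
Higgs data at $x$, which is possible since $\pp$ is dense in $\pb$. So
far $\Psi$ vanishes near $D$. We add to it a bump of width $\eta$ at
each $x\in D$, with central value $\Ad_{u(x)^{-1}}\Phi_x$. Denoting
the sum of these bumps by $\Psi_\eta$, the function $g_{v_i}$ changes
on $K_i$ by a distance of at most $\int_{K_i}v_i|\Psi_\eta|$. This
tends to zero with $\eta$, because $v_i$ is integrable on $K_i$. For
small $\eta$ the smooth connection with $a=-u'u^{-1}$ and
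$\Phi=\Ad_u\Psi$ lies in the given neighborhood. \epf

\subsection{Gravity}

For the rest of this section let $G=SU(2)$ and $\Lambda=\tau_3$. Then
$Z=U(1)$, $N=SU(2)$, and $C$ is the unit ball. To find $\pb$, write
$\Phi=\rho\,\tau(\beta)$ with
$\tau(\beta)=\tau_1\cos\beta+\tau_2\sin\beta$. We have
\[
 \tilde m(l)=\cos(\rho l)\,\tau_3+\sin(\rho l)\,[\tau(\beta),\tau_3]\,,
\]
which tends weakly to zero as $\rho\to\infty$, uniformly in $\beta$.
We regard $\R_{\rm Bohr}$ as the group of all additive maps
$\chi:\R\to\R/4\pi\mathbb{Z}$. A net with $\rho\to\infty$ has a subnet
along which $\beta$ converges and $\rho l\to\chi(l)$ for all $l$. By
Kronecker's theorem every pair $(\beta,\chi)$ occurs. The limit point
is $b(l)=\exp(-\chi(l)\tau(\beta))$, $\tilde m=0$. It differs from all
points of $\pp$, for which $|\tilde m|=1$. A non-zero $\chi$ takes a
value other than $0$ and $2\pi$, because $\R$ is divisible, and then
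$b$ determines $\tau(\beta)$ up to sign. Hence
\begin{equation}\label{cone}
 \pb=\pp\;\sqcup\;\bigl(U(1)\times\R_{\rm Bohr}\bigr)/\!\sim\,,\qquad
 (\beta,\chi)\sim(\beta+\pi,-\chi)\,,\quad(\beta,0)\sim(\beta',0)\,,
\end{equation}
in analogy with the isotropic result of \cite{Fleischhack}.

The proof of Theorem 1 shows that an oblique holonomy can be brought
close to any element of $SU(2)$ while finitely many values of $u$ and
$\Phi$ are held fixed. It is therefore not a continuous function of
the reduced variables, and the extension used in \cite{BK1} does not
exist for spherical symmetry either. On the other hand, oblique
holonomies are not all free:

\statement{Corollary}{Let $e$ and $\tilde e$ be oblique edges over the
  same interval and with the same profile, and let $k$ and $\tilde k$
  be their curvature functions. The values of $(h_e,h_{\tilde e})$ on
  $\As$ are exactly the pairs with}
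\begin{equation}\label{bound}
 d(h_e,h_{\tilde e})\leq\Delta:=\int_{x_-}^{x_+}|k-\tilde k|\,\md x\,.
\end{equation}

\pf Let $q$ and $\tilde q$ be the ordered exponentials in (\ref{obl}),
as functions of the upper limit. Then
$(q^{-1}\tilde q)'=(k-\tilde k)\,q^{-1}m_v\tilde q$ has length at most
$|k-\tilde k|$, which gives (\ref{bound}). Conversely, let $\Delta>0$
and $h^{-1}\tilde h=\exp X$ with $|X|\leq\Delta$. For
$m_v={\rm sgn}(k-\tilde k)X/\Delta$ we get $q^{-1}\tilde q=\exp X$ at
$x_+$. Taking the base point $x_v$ inside $(x_-,x_+)$, Theorem 1 allows
us to choose $f_v(x_-)=1$ and $f_v(x_+)=h\,q(x_+)^{-1}$. This gives
$(h,\tilde h)$. The case $\Delta=0$ is the same with $m_v=0$. \epf

This bound has gauge invariant consequences. Take a small convex lens
in $S^2$, bounded by two circular arcs which are mirror images and
meet at an angle $\theta\leq\pi/2$. Lift both arcs to edges with common
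endpoints by letting $x$ grow linearly with arc length. The
Gauss--Bonnet theorem gives $\Delta<2\theta$. The frames of the two
edges can be chosen to differ by $\exp(\pm\theta\tau_3)$ at both tips,
as one sees by shrinking the lens to its axis. So the holonomy $h$
around the loop has distance at most $4\theta$ from $1$, and
\[
 {\textstyle\frac12}\,{\rm tr}\,h\geq\cos2\theta
\]
on the support of every spherically symmetric state. Rotation
invariance alone does not imply (\ref{bound}). Indeed, formulas
(\ref{rad})--(\ref{orb}) are compatible with subdivision of edges, and
so define an invariant generalized connection, even for a constant
$m_v$ with $|m_v|>1$. This violates (\ref{bound}) on short edges.

\subsection{Hilbert Space}

Symmetric fluxes generate shifts of $a$ and $\Phi$. Let
$\delta_\epsilon$ be a bump of unit integral in $(y,y+\epsilon)$, and
shift $a$ by $\alpha\tau_3\delta_\epsilon$ and $\Phi$ by
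$Y\delta_\epsilon$, where $\alpha\in\R$ and $Y\in\pp$. We cut all
edges at the sphere of radius $y$. In the limit $\epsilon\to0$ only
edges leaving this sphere outwards are affected, namely by
\begin{equation}\label{flux}
 h_e\mapsto h_e\,\xi_v\,,\qquad \xi_v=\exp(-\alpha\tau_3-v(y)Y)\,.
\end{equation}
Radial edges are included as $v=0$, with $f_0=u$ and $\bar I_0=B$. For
an edge leaving the sphere tangentially the $Y$-term has no limit, and
we drop it by putting $v(y)=0$ for $y\notin I_v$. The uniqueness proof
below does not use this convention.

On ${\cal X}$, the transformation (\ref{flux}) is the following
homeomorphism $W_y(\alpha,Y)$. For each $v$ with $y\in\bar I_v$ put
$c=f_v(y)^{-1}\xi_vf_v(y)$, and replace $(f_v,m_v)$ by
$(f_vc,\Ad_{c^{-1}}m_v)$ at all $x>y$. The normalization at the base
points is then restored by replacements of the same form on all of
$\bar I_v$, which change no holonomy. The Higgs data stay fixed.

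Narrow bumps of bounded height produce translations of a single value
$\Phi(y)$, and gauge transformations rotate it. Translations do not
extend continuously to the point $\chi=0$ of (\ref{cone}), so we
formulate this invariance with means. A {\em mean\/} is a normalized
positive functional on the bounded Borel functions of finitely many
values $\Phi(x)$. It induces a measure on $\prod_x\pb$. We call it
invariant if it is unchanged by translations and rotations of each
single $\Phi(y)$. (Translation invariance was used to select the
measure of isotropic cosmology in \cite{HanuschMeas}.)

\statement{Theorem 2}{A Radon probability measure on $\As$ is
  invariant under all $W_y(\alpha,Y)$ if and only if it is the product
  of a probability measure $\nu$ on $\prod_x\pb$, the Haar measures of
  $Z^B_*$ and of all $N_*^{\bar I_v}$, and the point masses at
  $m_v=0$. Exactly one $\nu$ is induced by an invariant mean. It is
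  the product over $x$ of the images in (\ref{cone}) of the Haar
  measure of $U(1)\times\R_{\rm Bohr}$.}

\pf Write $H_v(x,x')=f_v(x)f_v(x')^{-1}$. Choose finitely many
profiles, together with $v=0$, and points $x_0<\cdots<x_r$ including
their base points. The increments $H_v(x_j,x_{j-1})$ with
$x_{j-1},x_j\in\bar I_v$ determine $u$ and the $g_v$ at these points,
and conversely. The Haar measures of the theorem are characterized by
these increments being independent and Haar distributed. If $y$ is
among the points, $W_y$ multiplies some increments by constants, and
it preserves the condition $m_v=0$. So the stated products are
invariant.

Conversely, let $\mu$ be invariant and fix $j$. Choose
$y\in(x_{j-1},x_j)$ at which the $n$ chosen profiles defined on this
interval take different values. Products of the maps $W_y$ act on the
increments over this interval by
\[
 H_v(x_j,y)\,H_v(y,x_{j-1})\;\mapsto\;H_v(x_j,y)\,\xi_v\,H_v(y,x_{j-1})\,,
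\]
and they fix all other increments and the Higgs data. By the proof of
Lemma 2, the tuples $(\xi_v)$ so obtained are dense in
$U(1)\times SU(2)^n$. We may therefore average any continuous function
of these variables over this group without changing its integral. This
shows that the increments over $[x_{j-1},x_j]$ are independent, Haar
distributed, and independent of the remaining variables. Applying this
to every $j$ gives the product form for $u$, the $g_v$ and the Higgs
data.

Next, divide a compact interval $J\subset I_v$ into $r$ consecutive
parts $J_j$ of equal length and put $\bar m_j=\int_{J_j}m_v$. Let
$j<l$ and let $y$ be the right end of $J_j$. Then $W_y$ fixes
$\Ad_{f_v(y)}\bar m_j$ and rotates $\Ad_{f_v(y)}\bar m_l$ by
$\Ad_{\xi_v^{-1}}$. Averaging over $SU(2)$ gives
$\int\langle\bar m_j,\bar m_l\rangle\,\md\mu=0$, and so
\[
 \int\Bigl|\int_Jm_v\Bigr|^2\md\mu=\sum_{j=1}^r\int|\bar m_j|^2\,\md\mu
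 \leq\frac{|J|^2}{r}\,.
\]
Letting $r\to\infty$, for all $J$ with rational endpoints, we find
$m_v=0$ almost surely. We have now determined $\mu$ on continuous
functions of finitely many coordinates, and these are dense.

Invariant means exist as weak$^*$ limit points of averages over large
discs. Let $\langle\cdot\rangle$ be one of them, and let $Q$ be a
bounded function which does not depend on $\Phi(y)$. If a function $T$
of $\Phi(y)$ vanishes at infinity, then $\langle TQ\rangle=0$, since a
disc has infinitely many disjoint translates. Modulo such functions, a
dense subalgebra of $C(\pb)$ consists of linear combinations of the
functions $T=e^{ip\beta+iL\rho}$, $p\in\mathbb{Z}$, $L\in\R$. Under
translation by $Y$, such a $T$ is multiplied by
$e^{iL\langle Y,\tau(\beta)\rangle}$, up to a function vanishing at
infinity. The average of this factor over $|Y|=1$ is a constant, which
differs from $1$ if $L\neq0$. Hence $\langle TQ\rangle=0$ for
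$L\neq0$. For $L=0$ and $p\neq0$ the same follows from rotation
invariance. Applying this at one point after another gives the stated
$\nu$. \epf

Let $\mu_0$ be the unique measure with both invariance properties. Its
Hilbert space is
\begin{equation}
 {\cal H}_{\rm sym}=L^2(\As,\mu_0)
 ={\cal H}_{\rm red}\otimes\bigotimes_v L^2\bigl(N_*^{\bar I_v}\bigr)\,,
\end{equation}
where the tensor product is taken with respect to the constant
functions. The factor ${\cal H}_{\rm red}$ is spanned by products of
$U(1)$ holonomies and of point holonomies $e^{ip\beta+iL\rho}$,
symmetrized under $(\beta,\rho)\mapsto(\beta+\pi,-\rho)$ at each
vertex. Up to this symmetrization it is the Hilbert space of the
reduced model \cite{Boj}. Each profile contributes a further copy of
the $SU(2)$ spin networks on an interval.

A vector $\psi\in{\cal H}_{\rm sym}$ defines a symmetric state by
$T\mapsto\int\bar\psi\,T\,\md\mu_0$, for cylindrical functions $T$ on
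{\em arbitrary\/} graphs. This assignment is injective, because such
functions are dense in $C(\As)$. It intertwines multiplication by any
holonomy of the full theory with the dual action on distributions.
Restricted to ${\cal H}_{\rm red}$, it provides the embedding of the
reduced model which was sought in \cite{BK1,BK2}.

\subsection{Area}

The maps $W_y(\alpha,0)$ define a strongly continuous unitary group on
${\cal H}_{\rm sym}$, whose generator we call $\hat J(y)$. On graphs
crossing the sphere of radius $y$ transversally, and without a vertex
on it, this is the flux operator of the full theory smeared with
$\tau_3$ in our frames. At a vertex it is the limit of that operator
from outside. An invariant triad has no other radial component, so the
absolute value of this flux is the area. In the normalization of
\cite{BK2}, with Immirzi parameter $\gamma$ and Planck length
$l_{\rm P}$, we get $\hat A(y)=\gamma l_{\rm P}^2|\hat J(y)|$. The
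group has period $4\pi$, and radial edges realize all its characters.
So the spectrum is
\begin{equation}\label{area}
 A_M=\gamma l_{\rm P}^2\,M\,,\qquad M\in{\textstyle\frac12}\mathbb{N}_0\,.
\end{equation}
This equidistant spectrum is known for radial edges \cite{Boj}. We see
that it persists for any number of edges of any shape.

The level splitting discussed in \cite{BK2} can now be compared with
an exact statement. Consider a graph of oblique edges with pairwise
different profiles and no vertex on the sphere. By Theorem 2 its
holonomies are independent and Haar distributed, as they are for the
Ashtekar--Lewandowski measure. Restriction to $\As$ is thus an
isometry on functions over this graph. A spin network whose edges
pierce the sphere with spins $j_p$ has the area
$\gamma l_{\rm P}^2\sum_p\sqrt{j_p(j_p+1)}$ in the full theory
\cite{Area}. We cut these edges at the sphere and insert eigenbases of
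$\tau_3$, labeled by $M_p=-j_p,\ldots,j_p$. By Schur orthogonality the
resulting $\prod_p(2j_p+1)$ terms are orthogonal and have equal norms,
and they are eigenvectors of $\hat A(y)$ with $M=|\sum_pM_p|$. The
weight of a level (\ref{area}) in this state is therefore proportional
to the number of tuples $(M_p)$ which produce it. In particular,
symmetric states can have many punctures. Every level is infinitely
degenerate in ${\cal H}_{\rm sym}$, so no entropy formula follows
without further conditions.

\section{Inhomogeneous Cosmology}

\subsection{Models with Isotropy}

Of the brackets of the symmetry algebra, the form (\ref{ansatz})
involves only $[\tau_3,\tau_1]=\tau_2$ and $[\tau_3,\tau_2]=-\tau_1$.
These also hold for the double covers of the groups of motions of the
Euclidean and the hyperbolic plane, and curves in these planes are
again determined by their speed and geodesic curvature. Theorems 1 and
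2 and the Corollary thus hold, with the same proofs, for plane and
hyperbolic symmetry.

For Lema\^{\i}tre--Tolman--Bondi models one needs $\Sigma=\R^3$ with a
regular center. The trivial $SU(2)$-connection has $a=0$ and
$\Phi=\tau_1$ in our frames. An edge starting at the center has the
form $t\,w(t)$ with $w(0)\neq0$, so $x=t|w|$ and $z=w/|w|$ are
analytic. Hence (\ref{rad}) and (\ref{obl}) remain valid on
$B=[0,\infty)$, with profiles defined on $(0,\infty)$. In the density
proof we take $u$ constant near $0$ and choose the bump at $0$ such
that $\Phi=\tau_1$ near $0$. The connection is then trivial near the
center and thus smooth. So Theorem 1 holds for $\R^3$, with the factor
$\pb$ at $x=0$ omitted.

\subsection{Gowdy Models}

The fields $m_v$ are due to the term $\Lambda\omega^3$ in
(\ref{ansatz}), which cannot be varied. They disappear if there is no
isotropy. Let $\Sigma=B\times T^2$ or $B\times\R^2$, let $S$ act by
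translations, and let $G$ be semisimple. The invariant connections are
$a\,\md x+\phi_1\md z^1+\phi_2\md z^2$ with arbitrary
$\mathfrak{g}$-valued functions of $x$. Every non-orbital edge
decomposes into graphs $z(x)$. A profile is now a maximal analytic
velocity $w=\md z/\md x:I_w\to\R^2$, where $w=0$ is allowed. The
holonomy is $f_w(x_+)f_w(x_-)^{-1}$, with
$f_w'=-(a+w^1\phi_1+w^2\phi_2)f_w$ and $f_w(x_w)=1$. Let
$\overline{\mathfrak{g}^2}$ be the closure of the constant connections
among the generalized connections on one orbit, which we do not
determine here.

\statement{Theorem 3}{For two translational symmetries,
  $\As\cong\prod_{x\in B}\overline{\mathfrak{g}^2}\times
  \prod_wG_*^{\bar I_w}$.}

\pf Continuity and injectivity are immediate. Let $w_1,\ldots,w_n$ be
the values of $n$ different profiles at a point where they are
pairwise different. Let
$\mathfrak{h}\subset\R^n\otimes\mathfrak{g}$ be generated by the
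tuples $(X+w_i^1Y_1+w_i^2Y_2)_i$ with $X,Y_1,Y_2\in\mathfrak{g}$. Since
$[\mathfrak{g},\mathfrak{g}]=\mathfrak{g}$, the vectors $p\in\R^n$ with
$p\otimes\mathfrak{g}\subset\mathfrak{h}$ form an algebra under
componentwise multiplication. It contains $1$ and separates the
indices, so it is $\R^n$. Hence $\mathfrak{h}=\mathfrak{g}^n$, and the
density statement of Lemma 2 holds with $(a,\phi_1,\phi_2)$ in place
of $\Psi$. Using it between consecutive points of a finite set $D$, we
approximate any prescribed values of finitely many $f_w$ on $D$.
Narrow bumps then fix $\phi_1$ and $\phi_2$ on $D$ with an arbitrarily
small effect on these values, as in the proof of Theorem 1. \epf

\end{document}
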